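# Metric sparsifiers for Zero Extension have size $2^{\Theta(\sqrt k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reidl and Wahlström showed that, for constant $s$, every terminal graph can be reduced to $O(k^{s+1})$ edges while preserving, for every metric on $s$ labels, the least cost of a labelling with at most $k$ crossing edges. We give a randomized polynomial-time reduction to $2^{O(\sqrt k)}$ edges that works for any number of labels. We prove a matching unconditional lower bound. More generally, we determine the optimal size for all $k$ and $s$, up to a constant factor in the exponent. We also prove corresponding conditional lower bounds for kernels.

## 1. Introduction

Graphs are undirected and unweighted, and may have parallel edges. Let $G=(V,E)$ be a graph with terminals $S\subseteq V$, let $\mu$ be a metric on a finite set $D$ of labels, and let $\tau\colon S\to D$. A *labelling* is a map $\lambda\colon V\to D$ extending $\tau$. Its *cost* is $\sum_{uv\in E}\mu(\lambda(u),\lambda(v))$. An edge is *crossing* if its ends have different labels. Let $\operatorname{cost}_k(G,\tau,\mu)$ be the least cost of a labelling with at most $k$ crossing edges, or $\infty$ if there is none.

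Following [11], a *$(k,s)$-sparsifier* for $(G,S)$, where $|S|\le s$, is a graph $G'$ with $S\subseteq V(G')$ such that
$$\operatorname{cost}_k(G',\tau,\mu)=\operatorname{cost}_k(G,\tau,\mu)$$
for every metric $\mu$ on at most $s$ labels and every injective $\tau$. Let $N(k,s)$ be the least number such that every such $(G,S)$ has a $(k,s)$-sparsifier with at most $N(k,s)$ edges.

### Previous results

Reidl and Wahlström [11] construct sparsifiers with $O(k^{s+1})$ edges in randomized polynomial time, for constant $s$. This generalizes the kernel of Kratsch and Wahlström for $s$-Multiway Cut [8]. A solution can use $\Theta(k)$ labels, and for $s=\Theta(k)$ the expression $k^{s+1}$ is $2^{\Theta(k\log k)}$. The first open question in [11] asks for a lower bound.

Later work gave better bounds for multiway cuts, which correspond to the uniform metric. Wahlström [13] proved that multicut-mimicking networks of size $k^{O(\log k)}$ exist for terminal capacity $k$, and constructed networks of size $k^{O(\log^3k)}$. Anand, Lee, Li and Saranurak [1] improved the constructive bound. Eiben, Sharma and Wahlström [3] reached $k^{O(\log k)}$ deterministically, even for vertex cuts. Koana and Kumabe [6] derandomized the matroid tools of [8].

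The conference version of [13] also claimed quasipolynomial sparsifiers and kernels for Zero Extension. The journal version withdraws these claims and asks for evidence against polynomial-size metric sparsifiers. To my knowledge, neither a $2^{o(k)}$ upper bound nor a superpolynomial lower bound was known for general metrics.

### New results

Let $p(w,s)$ be the total number of partitions of the integers $0,1,\dots,w$ into at most $s$ parts.

**Theorem 1.** Given $(G,S)$ and positive integers $k$ and $s\ge|S|$, one can compute a $(k,s)$-sparsifier with at most
$$2k+k\,p(4k,s)\ \le\ 2k+k\cdot\min\left\{\frac{(4k+s^2)^s}{(s!)^2},\ e^{\pi\sqrt{8k/3}}\right\}$$
edges. The algorithm fails with probability at most $2^{-L}$, for any prescribed $L$. Its running time is polynomial in the input size and $L$, with degree independent of $k$ and $s$.

**Theorem 2.** Let $k,s\ge2$ and $r=\min\{s,\sqrt k\}$. Then, with absolute implied constants,
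$$\log N(k,s)=\Theta\big(r\log(2k/r^2)\big).$$
Thus $N(k,s)=2^{\Theta(\sqrt k)}$ for $s\ge\sqrt k$, and $N(k,s)=k^{\Theta(s)}$ for $s\le k^{1/2-\delta}$ with $\delta>0$ fixed. The lower bound needs at most 28 terminals.

The lower bound applies to all sparsifiers, whether or not they are obtained by contraction or are efficiently computable. It answers both questions above and shows that quasipolynomial metric sparsifiers do not exist. For fixed $s$, the exponent in Theorem 1 is still $s+1$. Theorem 2 shows that it can be lowered by at most a constant factor.

For kernelization, consider instances $(G,\tau,\mu,q)$ of Zero Extension in which distinct labels have positive integer distances and $q\ge 2$. The question is whether some labelling costs at most $q$. A *compression* is a map from instances to bit strings, computed by polynomial-size circuits, whose value determines the answer.

**Theorem 3.**

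1. Zero Extension has a randomized kernel of $2^{O(\sqrt q)}+O(|D|^2\log q)$ bits.
2. For every integer $d\ge1$ there is a fixed metric on $O(d)$ labels for which there is no compression to $O(q^d)$ bits, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
3. There is no compression to $2^{o(\sqrt q)}$ bits, even when $|D|$ and all distances are $O(\sqrt q)$, unless for every $\delta>0$ non-3-colourability of $m$-edge graphs has nondeterministic circuits of size $O(2^{\delta m})$.

Parts 2 and 3 also cover randomized kernels with the error guarantee of Theorem 1, since their random bits can be fixed.

### Methods and credit

The upper bound uses the pushing lemma and terminal reduction of [11], and the gammoids with sink-only copies of [8]. The linear-dependence argument goes back to Lovász [9] and Marx [10]; see [14] for a formulation with polynomials. As in [13], we exploit that the boundaries of the label classes have total size $O(k)$. The new step is to treat all classes in a single generic coordinate system, in which a class with $j$ boundary edges needs only the first $j$ affine coordinates. The monomials that arise are then indexed by integer partitions.

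The lower bound encodes order-preserving maps into a recursively defined poset. Its guarded zigzags are in the spirit of Tardos [12] and of the poset encodings of Feder and Vardi [4]. Placing instances in series is inspired by the composition for Directed Multiway Cut in [2]. The new feature is a selector that can be nested at an additive cost in flow and $O(1)$ labels per level.

## 2. The upper bound

Write $\partial U$ for the set of edges with exactly one end in $U$. To *merge* a vertex set is to identify its vertices and delete the resulting loops. Labellings of the merged graph correspond to labellings that are constant on the set, with the same cost and the same crossing edges.

### 2.1 Pushing

Let $X,Y\subseteq V$ be disjoint. Take a maximum family of edge-disjoint $X$–$Y$ paths, each meeting $X\cup Y$ only at its ends, and let $\rho$ be its size. View the family as a flow. Let $W=W(X,Y)$ be the set of vertices not reachable from $X$ in the residual graph. We use two standard facts.

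* **(F1)** We have $Y\subseteq W\subseteq V\setminus X$ and $|\partial W|=\rho$. Each of the $\rho$ paths contains exactly one edge of $\partial W$.
* **(F2)** If $v\notin W\cup X$, there are $\rho+1$ edge-disjoint paths starting in $X$, of which $\rho$ end in $Y$ and one ends at $v$.

Fact (F1) is max-flow min-cut. For (F2), augment along a residual path to $v$ and decompose the resulting flow.

**Lemma 4** (pushing [11]). Suppose $\lambda\colon V\to D$ has constant value $a$ on $Y$. Relabelling all of $W(X,Y)$ by $a$ increases neither the cost nor the number of crossing edges.

*Proof.* Only edges with an end in $W$ are affected, and edges inside $W$ get cost zero. Consider $xy\in\partial W$ with $x\notin W$, and the flow path containing it. Every edge on the part of this path from $x$ to $Y$ has an end in $W$. By the triangle inequality, the old cost of this part is at least $\mu(\lambda(x),a)$, which is the new cost of $xy$. These parts are edge-disjoint, so the cost does not increase. For the number of crossing edges, apply the same argument to the uniform metric. ∎

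Call an edge a *terminal edge* if it has an end in $S$, and *inner* otherwise. The main step is the following.

**Proposition 5.** Suppose $G$ has $b$ terminal edges and more than $k\,p(2k+b,s)$ inner edges. In randomized polynomial time we can find an inner edge such that merging its ends preserves $\operatorname{cost}_k(G,\tau,\mu)$ for every $\tau$ and every metric $\mu$ on at most $s$ labels.

Any edge in a component without terminals has this property. We therefore assume that there is no such edge.

### 2.2 Edges as points

Define an auxiliary digraph whose nodes are the edges of $G$, together with a copy $e^*$ of each inner edge $e$. Join two distinct edges by arcs in both directions if they share an end. Add an arc $f\to e^*$ whenever the edge $f$ shares an end with $e$, including when $f=e$. No arcs leave $e^*$.

The *sources* are the $b$ terminal edges. A set of nodes is *independent* if it is the set of final nodes of node-disjoint directed paths starting at sources. Paths of length zero are allowed. This defines a matroid, called a gammoid, whose rank function we denote by $\operatorname{rk}$. A representation of it by vectors in $\mathbb Q^b$ can be computed with failure probability at most $2^{-L}$, in time polynomial in $L$ and the size of the digraph [10; 7, Section 3].

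**Lemma 6.** Let $U\subseteq V\setminus S$ and let $e$ be an inner edge. Then $e^*\in\operatorname{span}(\partial U)$ if and only if both ends of $e$ lie in $W=W(S,U)$.

*Proof.* Let $\rho=|\partial W|$. The edge sequences of the $\rho$ flow paths show that $\operatorname{rk}(\partial U)\ge\rho$.

Consider a directed path from a source to an edge that has an end in $W$. Let $f$ be its first node with an end in $W$. Either $f$ is a terminal edge, or it shares an end with the preceding edge. In both cases $f$ also has an end outside $W$, so $f\in\partial W$.

Thus $\partial W$ meets every path from a source to $\partial U$, and $\operatorname{rk}(\partial U)=\rho$. If both ends of $e$ lie in $W$, then $\partial W$ also meets every path from a source to $e^*$. In that case $\operatorname{rk}(\partial U\cup\{e^*\})=\rho$.

If an end $v$ of $e$ lies outside $W$, apply (F2) and extend the edge sequence of the path to $v$ by $e^*$. This gives $\operatorname{rk}(\partial U\cup\{e^*\})\ge\rho+1$. ∎

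Multiply the representation on the left by a random $b\times b$ integer matrix, and call the new coordinates $x_0,\dots,x_{b-1}$. We require the following property.

> (∗) For every independent set $I$, the first $|I|$ coordinates of its vectors form a nonsingular matrix.

For each $I$, the relevant determinant is a nonzero polynomial of degree at most $b$ in the random entries. There are at most $4^{|E|}$ sets $I$. Choose the entries independently and uniformly from $\{1,\dots,b\,4^{|E|}2^L\}$. By the Schwartz–Zippel lemma, (∗) then fails with probability at most $2^{-L}$. All linear dependences survive the multiplication.

Each $\{e^*\}$ is independent, because the component of $e$ contains a terminal. By (∗) we may therefore rescale the vector of $e^*$ to the form $(1,\xi_e)$. This assigns to each inner edge $e$ a point $\xi_e$ with coordinates $x_1,\dots,x_{b-1}$.

**Lemma 7.** Let $U\subseteq V\setminus S$, and let $e$ be an inner edge with an end outside $W(S,U)$. There is an affine function $\ell$, involving only variables $x_j$ with $j\le|\partial U|$, such that $\ell(\xi_e)=1$ and $\ell(\xi_f)=0$ for every edge $f$ with both ends in $U$.

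*Proof.* Let $I$ be a basis of $\partial U$. By Lemma 6, $I\cup\{e^*\}$ is independent. By (∗), some linear form in $x_0,\dots,x_{|I|}$ vanishes on $I$ and equals 1 on $e^*$. If $f$ has both ends in $U$, then $f^*\in\operatorname{span}(I)$ by Lemma 6, so the form vanishes on $f^*$. Set $x_0=1$. ∎

### 2.3 Proof of Proposition 5

Let $\mathcal M$ be the set of monomials $x_{j_1}\cdots x_{j_t}$ in $x_1,\dots,x_{b-1}$ with
$$0\le t\le s\qquad\text{and}\qquad j_1+\dots+j_t\le 2k+b.$$
Then $|\mathcal M|\le p(2k+b,s)<|E|$. So for each inner edge $e$ we can compute, in polynomial time, the vector $\phi(e)\in\mathbb Q^{\mathcal M}$ of the values of these monomials at $\xi_e$.

Choose disjoint sets $B_1,\dots,B_k$ of inner edges successively. The set $B_j$ is a maximal set of previously unchosen inner edges whose $\phi$-vectors are linearly independent. At most $k|\mathcal M|$ edges are chosen, so some inner edge $e$ remains. By maximality,
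$$\phi(e)\in\operatorname{span}\phi(B_j)\qquad\text{for every }j.\tag{1}$$
We return $e$.

Let $\lambda$ be a labelling with at most $s$ labels and at most $k$ crossing edges, one of which is $e$. There are at most $k-1$ other crossing edges, so some $B_j$ contains no crossing edge.

Consider the nonempty classes $U_a=\lambda^{-1}(a)\setminus S$. A terminal edge lies on the boundary of at most one class. An inner edge lies on two such boundaries if it is crossing, and on none otherwise. Hence
$$\sum_a|\partial U_a|\le2k+b.\tag{2}$$

Suppose that, for every class, $e$ has an end outside $W(S,U_a)$. Let $\ell_a$ be the function from Lemma 7, and put $\Phi=\prod_a\ell_a$. There are at most $s$ factors, so by (2) the polynomial $\Phi$ is a linear combination of monomials in $\mathcal M$. Every $f\in B_j$ lies inside some class, so $\Phi(\xi_f)=0$. By (1), $\Phi(\xi_e)=0$. But every factor equals 1 at $\xi_e$, a contradiction.

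Hence both ends of $e$ lie in some $W(S,U_a)$. Relabel this set by $a$. No terminal changes its label, and $e$ becomes non-crossing. By Lemma 4, neither the cost nor the number of crossing edges increases. ∎

### 2.4 Proof of Theorem 1

For each terminal $t$ in turn, merge $W(S\setminus\{t\},\{t\})$ into $t$. By Lemma 4 this preserves $\operatorname{cost}_k$. Afterwards, $\deg(t)$ is the minimum size of a cut between $t$ and $S\setminus\{t\}$. This remains true under the merges for later terminals, since they keep $\deg(t)$ unchanged and do not decrease minimum cuts.

For injective $\tau$, every labelling now has at least $\frac12\sum_{t\in S}\deg(t)$ crossing edges. If $\sum_t\deg(t)>2k$, then $\operatorname{cost}_k$ is always $\infty$. In that case we output the graph on $S$ consisting of $k+1$ parallel edges between two terminals.

Otherwise $b\le2k$. We apply Proposition 5 as long as its hypothesis holds. The hypothesis requires $k<|E|$ and can be tested in polynomial time by dynamic programming. Each application preserves $b$ and removes at least one edge. Increasing $L$ by $O(\log|E|)$ accounts for the errors over all applications. At most $2k+k\,p(4k,s)$ edges remain.

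We finish with two classical estimates for $p(w,s)$. Pad a partition with zeros to get $j_1\le\dots\le j_s$, and add $i-1$ to $j_i$. The result consists of $s$ distinct nonnegative integers with sum at most $w+\binom s2$. Counting their orderings gives
$$s!\,p(w,s)\le\binom{w+\binom s2+s}{s}\le\frac{(w+s^2)^s}{s!}.$$
Also, for every $t>0$,
$$\ln p(w,s)\le tw-\sum_{j\ge1}\ln(1-e^{-tj})=tw+\sum_{i\ge1}\frac1{i(e^{ti}-1)}\le tw+\frac{\pi^2}{6t}.$$
Taking $t=\pi/\sqrt{6w}$ gives $p(w,s)\le e^{\pi\sqrt{2w/3}}$. Put $w=4k$. ∎

When $\operatorname{cost}_k$ is finite, the algorithm only merges vertices. So, as in [11], the surviving edges form a subset of $E(G)$ that contains all crossing edges of some labelling attaining $\operatorname{cost}_k$.

## 3. The lower-bound construction

Write $[M]=\{1,\dots,M\}$. All our lower bounds follow from the next statement.

**Proposition 8.** Let $n,m\ge1$ and $M\ge2$. There exist

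* a set of $s_n=962n+59$ labels, a metric $\mu$ on it with distances between distinct labels in $\{1,\dots,s_n\}$, and an injective assignment $\tau$ of labels to 28 terminals, all depending only on $n$;
* a metric $\mu_\theta$ on the same labels and a number $q_\theta$, for each $\theta\in[M]^n$;
* an integer $q$ with $n^2\le q=O(nm+n^2M^3)$;

with the following property. Given graphs $(F_\theta)_{\theta\in[M]^n}$, each with at most $m$ edges and no isolated vertices, one can construct a graph $G$ on these terminals, in time polynomial in $M^n$ and $m$, such that:

1. $G$ has a labelling of $\mu$-cost at most $q$ if and only if some $F_\theta$ is 3-colourable.
2. For every $k\ge q$ and every $\theta$, we have $\operatorname{cost}_k(G,\tau,\mu_\theta)\le q_\theta$ if and only if $F_\theta$ is 3-colourable.

The labels will form a poset, and $G$ will have an orientation for which the labellings of cost $q$ are exactly the order-preserving ones. Every such labelling selects a root-to-leaf route in an $M$-ary tree of depth $n$ and colours the graph at that leaf.

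### 3.1 The poset

A *sorted digraph* is a digraph in which each vertex has a *sort* in $\mathbb Z_6$, and every arc goes from some sort $\sigma$ to sort $\sigma+1$. A vertex is *even* or *odd* according to its sort. Given a loopless digraph $F$, let $F^{(6)}$ be the sorted digraph obtained by replacing each arc with a directed path of length six. The original vertices get sort 0.

Let $H_0=F^{(6)}$, where $F$ is the complete loopless digraph on three vertices. It has 33 vertices.

For $i\ge1$, let $H_i$ be a fresh copy of the following sorted digraph. Its vertices are the pairs $(X,t)$ with $X\in\{\mathsf L,\mathsf A,\mathsf R\}$ and $0\le t<312=12\cdot26$. The sort of $(X,t)$ is $t\bmod6$. The arcs are

* $(X,t)\to(X,t+1)$ for $t<311$;
* $(X,311)\to(X',0)$ for $XX'\in\{\mathsf{LL},\mathsf{LA},\mathsf{AR},\mathsf{RR}\}$.

We call the vertices of $H_i$ the *states* of level $i$.

We define posets $P_0,P_1,\dots,P_n$, with $P_{-1}=\emptyset$. The elements of $P_i$ are those of $P_{i-1}$, the states of level $i$, a new least element $\bot_i$, a new greatest element $\top_i$, and 24 new *guards*. For each sort $\sigma$ there are two lower guards $g_\sigma,g'_\sigma$ and two upper guards $\bar g_\sigma,\bar g'_\sigma$.

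We distinguish 26 *constants* $\kappa^i_0,\dots,\kappa^i_{25}$ in $P_i$. The first 24 are the new guards, in a fixed order. For $i\ge1$, put $\kappa^i_{24}=(\mathsf L,311)$ and $\kappa^i_{25}=(\mathsf R,0)$. For $i=0$, the last two constants are any two distinct states.

The order on $P_i$ is generated by the order on $P_{i-1}$, the relations making $\bot_i$ least and $\top_i$ greatest, and the following relations.

* **(R1)** For each arc of $H_i$, its even end is below its odd end.
* **(R2)** For each state $u$ of $H_i$ of sort $\sigma$, we have $g_\sigma,g'_\sigma<u<\bar g_\sigma,\bar g'_\sigma$.
* **(R3)** For $i\ge1$ and each state $u$ of $H_i$, we have $u<\pi(u)$ if $u$ has sort 0, and $\pi(u)<u$ if $u$ has sort 3. Here
$$\pi(\mathsf L,t)=\bot_{i-1},\qquad\pi(\mathsf A,t)=\kappa^{i-1}_{\lfloor t/12\rfloor},\qquad\pi(\mathsf R,t)=\top_{i-1}.$$

Every new relation goes strictly forward in the following list of layers:
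$$\bot_i;\quad\text{lower guards};\quad\text{even states};\quad P_{i-1};\quad\text{odd states};\quad\text{upper guards};\quad\top_i.$$
Hence $P_i$ is a poset, and it induces the original order on $P_{i-1}$. Moreover, any element between two elements of $P_{i-1}$ belongs to $P_{i-1}$. By induction, the same holds for each $P_i$ inside $P_n$. Finally, $|P_n|=59+962n=s_n$.

**Lemma 9.** The following hold in $P_n$ for the states and guards of any level $i$.

* (a) If $g_\sigma,g'_\sigma\le z\le\bar g_\sigma,\bar g'_\sigma$, then $z$ is a level-$i$ state of sort $\sigma$.
* (b) States $u,v$ of sorts $\sigma,\sigma+1$ are comparable if and only if $u\to v$ is an arc. No element lies strictly between them.
* (c) If $i\ge1$, $0\le c\le25$, and
$$(\mathsf A,12c),\,(\mathsf A,12c+6)\ \le\ z\ \le\ (\mathsf A,12c+3),\,(\mathsf A,12c+9),$$
then $z=\kappa^{i-1}_c$.

*Proof.* By the preceding remarks we may work in $P_i$.

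(a) The two lower guards are incomparable, so $z>g_\sigma$. Hence $z\ge u$ for some state $u$ of sort $\sigma$. Dually, $z\le u'$ for some state $u'$ of sort $\sigma$. These states form an antichain, so $u=z=u'$.

(b) A chain of generating relations from an even state to an odd state is either a single relation (R1) or passes through $P_{i-1}$. In the second case its ends have sorts 0 and 3, which are not consecutive.

(c) The element $z$ is above two distinct even states and below two distinct odd states. By the layering, $z\in P_{i-1}$. A chain from $(\mathsf A,12c)$ to $z$ must start with (R3), so $z\ge\kappa^{i-1}_c$. Dually, $z\le\kappa^{i-1}_c$. ∎

### 3.2 The graph

A *box of level $i$* will be a digraph with a source $\alpha$, a sink $\omega$ and 26 further distinguished vertices $z_0,\dots,z_{25}$, called *ports*. Its arcs are partitioned into $f_i$ directed paths from $\alpha$ to $\omega$. We build boxes using two operations.

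* To *impose* $u\le v$ is to add three new arcs $\alpha\to u\to v\to\omega$, where $\alpha,\omega$ belong to the box being built.
* To *attach* a sorted digraph $Y$ is to include its vertices and impose the inequalities (R1) and (R2), with $Y$ in place of $H_i$ and the ports $z_0,\dots,z_{23}$ in place of the corresponding guards. The arcs of $Y$ are not otherwise added.

**Level 0.** Given a graph $F$ with at most $m$ edges and no isolated vertices, orient it arbitrarily. Start with a source, a sink and 26 ports, and attach $F^{(6)}$. Since $F^{(6)}$ has at most $7m$ vertices and $6m$ arcs, this creates at most $34m$ paths. Add arcs $\alpha\to\omega$ until there are exactly $f_0=34m$ paths.

**Level $i\ge1$.** Take $M$ boxes of level $i-1$, called the *children*, together with a new source, a new sink and 26 new ports. Write $z^j_c$ for port $c$ of child $j$.

1. For $j<M$, identify the sink of child $j$ with the source of child $j+1$. Add $f_{i-1}$ parallel arcs from $\alpha$ to the source of child 1, and $f_{i-1}$ parallel arcs from the sink of child $M$ to $\omega$.
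2. Create vertices $y_{j,t}$ of sort $t\bmod 6$, for $j\in[M]$ and $0\le t<312$. Give $z_{24}$ sort 5 and $z_{25}$ sort 0. Attach the directed path
$$z_{24},\ y_{1,0},\dots,y_{1,311},\ y_{2,0},\dots,y_{M,311},\ z_{25}.$$
3. For each $j$, impose $y_{j,t}\le z^j_{\lfloor t/12\rfloor}$ for all $t\equiv0\pmod6$, and $z^j_{\lfloor t/12\rfloor}\le y_{j,t}$ for all $t\equiv3\pmod6$.
4. For each $j$, impose $y_{j,0}\le y_{j,1}$ another $j^2$ times, and $y_{j,2}\le y_{j,3}$ another $(M-j)^2$ times.

After step 1 the arcs split into $f_{i-1}$ paths from $\alpha$ to $\omega$. Each imposed inequality adds one path. Hence $f_{i-1}<f_i\le f_{i-1}+O(M^3)$, and $f_i$ does not depend on the graphs used at level 0.

Build one box of level $n$, the *root*. An *address* $\theta=(\theta_1,\dots,\theta_n)\in[M]^n$ describes a route from the root to a level-0 box: at level $i$, go to child $\theta_i$. Use $F_\theta$ for the box at the end of this route.

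Let $G$ be the underlying undirected graph of the root. Its terminals are the source, sink and ports of the root, with
$$\tau(\alpha)=\bot_n,\qquad\tau(\omega)=\top_n,\qquad\tau(z_c)=\kappa^n_c.$$

A labelling $\lambda\colon V(G)\to P_n$ is *monotone* if $\lambda(u)\le\lambda(v)$ for every arc $u\to v$. It *selects* an address $\theta$ if, for each $i\ge1$, the level-$i$ box on the route of $\theta$ satisfies $\lambda(y_{\theta_i,t})=(\mathsf A,t)\in H_i$ for all $t$.

**Lemma 10.** Every monotone labelling selects some address $\theta$ for which $F_\theta$ is 3-colourable.

*Proof.* Call a level-$i$ box *active* if $\lambda(z_c)=\kappa^i_c$ for all $c$. The root is active. In an active box, Lemma 9(a) and (b) show that $\lambda$ is a sort-preserving digraph homomorphism from the attached digraph to $H_i$.

Suppose $i\ge1$. The attached path maps to a directed walk from $(\mathsf L,311)$ to $(\mathsf R,0)$. Therefore $\lambda(y_{j,t})=(X_j,t)$ for some letters $X_1,\dots,X_M$. In the word $\mathsf LX_1\cdots X_M\mathsf R$, every consecutive pair is $\mathsf{LL}$, $\mathsf{LA}$, $\mathsf{AR}$ or $\mathsf{RR}$. So $X_j=\mathsf A$ for some $j$. By step 3 and Lemma 9(c), child $j$ is active. Put $\theta_i=j$ and continue in that child.

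We reach an active level-0 box, and hence a sort-preserving homomorphism $F_\theta^{(6)}\to H_0$. The digraph $H_0$ has three vertices of sort 0, and every directed walk of length six between such vertices has distinct ends. This gives a proper 3-colouring of $F_\theta$. ∎

**Lemma 11.** If $F_\theta$ is 3-colourable, then some monotone labelling selects $\theta$ and uses each label $(\mathsf A,t)$ of each level $i\ge1$ exactly once.

*Proof.* In the level-$i$ box on the route, label the source $\bot_i$, the sink $\top_i$ and the ports $\kappa^i_0,\dots,\kappa^i_{25}$.

If $i=0$, label $F^{(6)}_\theta$ by the homomorphism to $H_0$ given by a 3-colouring.

If $i\ge1$, proceed as follows for each $j\in[M]$.

* If $j<\theta_i$, give $y_{j,t}$ the label $(\mathsf L,t)$ and label all of child $j$ by $\bot_{i-1}$.
* If $j=\theta_i$, give $y_{j,t}$ the label $(\mathsf A,t)$ and label child $j$ recursively.
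* If $j>\theta_i$, give $y_{j,t}$ the label $(\mathsf R,t)$ and label all of child $j$ by $\top_{i-1}$.

These rules agree on identified sources and sinks, and use each $(\mathsf A,t)$ exactly once.

It remains to check monotonicity. Children off the route have constant labels. In a level-$i$ box on the route all labels lie in $P_i$, so its arcs leaving $\alpha$ or entering $\omega$ are respected. The attached digraph is mapped to $H_i$ by a sort-preserving homomorphism. Its inequalities, including the repetitions in step 4, therefore hold by (R1) and (R2). Finally, for $i\ge1$ we have $\lambda(z^j_{\lfloor t/12\rfloor})=\pi(\lambda(y_{j,t}))$, so the inequalities of step 3 hold by (R3). ∎

### 3.3 The metrics and the proof of Proposition 8

Fix an order-preserving bijection $h\colon P_n\to\{0,\dots,s_n-1\}$, and define
$$\mu(x,y)=|h(x)-h(y)|+\begin{cases}1&\text{if }x,y\text{ are incomparable},\\0&\text{otherwise.}\end{cases}$$
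The *excess* $\Delta(x,y)=\mu(x,y)-(h(y)-h(x))$ is a nonnegative integer. It is zero exactly when $x\le y$.

To check the triangle inequality, assume by symmetry that $h(x)\le h(z)$. Then
$$\mu(x,y)+\mu(y,z)-\mu(x,z)=\Delta(x,y)+\Delta(y,z)-\Delta(x,z).\tag{3}$$
Here $\Delta(x,z)\le1$. If $\Delta(x,y)=\Delta(y,z)=0$, then $x\le y\le z$, and so $\Delta(x,z)=0$. Thus (3) is nonnegative and $\mu$ is a metric.

**Part 1.** Put $q=f_n(s_n-1)$, so that $n^2\le q=O(nm+n^2M^3)$. Telescoping $h$ along the $f_n$ paths shows that the $\mu$-cost of any labelling is
$$q+\sum_{u\to v}\Delta(\lambda(u),\lambda(v)).$$
Monotone labellings therefore cost exactly $q$, and all others cost at least $q+1$. Lemmas 10 and 11 now give part 1. Since distinct labels are at distance at least 1, every monotone labelling has at most $q$ crossing edges.

**Part 2.** Let $\varepsilon=1/(2nM^3)$. Obtain $\mu_\theta$ from $\mu$ by making two changes at each level $i\ge1$:

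* increase the distance between $(\mathsf A,0)$ and $(\mathsf A,1)$ by $\varepsilon(M-\theta_i)$;
* increase the distance between $(\mathsf A,2)$ and $(\mathsf A,3)$ by $\varepsilon\theta_i$.

By Lemma 9(b), each altered pair $x<z$ has no element strictly between its members. For such a pair and $y\notin\{x,z\}$, expression (3) is at least 1. Every increase lies in $[0,1]$, so $\mu_\theta$ is a metric.

In a box of positive level, there are $1+j^2$ edges between $y_{j,0}$ and $y_{j,1}$, and $1+(M-j)^2$ edges between $y_{j,2}$ and $y_{j,3}$. Define
$$\gamma(j,a)=(1+j^2)(M-a)+\big(1+(M-j)^2\big)a=M\big(1+a(M-a)+(j-a)^2\big).$$
Put $q_\theta=q+\varepsilon\sum_i\gamma(\theta_i,\theta_i)$. Since $\gamma(a,a)\le M^3$ for $a\in[M]$, we have $q_\theta\le q+\frac12$. A monotone labelling that selects an address $\eta$ has $\mu_\theta$-cost at least
$$q+\varepsilon\sum_i\gamma(\eta_i,\theta_i)=q_\theta+\varepsilon M\sum_i(\eta_i-\theta_i)^2.\tag{4}$$
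Equality holds for the labelling that Lemma 11 gives for $\eta$, since no other edges carry an altered pair of labels.

If $F_\theta$ is 3-colourable, Lemma 11 therefore gives a labelling of $\mu_\theta$-cost $q_\theta$ with at most $q\le k$ crossing edges.

Conversely, suppose a labelling has $\mu_\theta$-cost at most $q_\theta$. Its $\mu$-cost is less than $q+1$, so it is monotone. By Lemma 10 it selects an address $\eta$ with $F_\eta$ 3-colourable. By (4), $\eta=\theta$. ∎

## 4. Proof of Theorem 2

Logarithms are to base 2. Note that $2\le r^2\le k$.

**Upper bound.** Theorem 1 gives $N(k,s)\le3k\,p(4k,s)$. If $s\le\sqrt k$, then $s!\ge(s/e)^s$ gives $p(4k,s)\le(5e^2k/s^2)^s$. If $s>\sqrt k$, then $p(4k,s)=2^{O(\sqrt k)}$. In both cases $\log p(4k,s)=O(r\log(2k/r^2))$. The factor $3k$ is absorbed, because $\log k\le\log(2k/r^2)+2\log r$.

**Lower bound.** Use Proposition 8 with $m=6$. Fix a constant $C\ge8$ such that $s_n\le Cn$ and $q\le Cn^2M^3$ for all $n\ge1$ and $M\ge2$. First suppose that $r$ exceeds a sufficiently large constant $r_0$. Put
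$$n=\lfloor r/C\rfloor,\qquad M=\big\lfloor2(k/r^2)^{1/3}\big\rfloor\ge2.$$
Then $s_n\le s$ and $q\le8k/C\le k$. Also $M^3\ge k/r^2$, so $M^4\ge2k/r^2$.

Let each $F_\theta$ be either $K_3$ or $K_4$. This gives $2^{M^n}$ graphs on the same 28 terminals. By part 2 of Proposition 8, no two of them have a common $(k,s)$-sparsifier.

Write $N=N(k,s)$. After deleting isolated nonterminals, a graph with at most $N$ edges can be described by $N$ ordered pairs from a fixed set of $2N+28$ vertices, using loops as padding. Hence
$$(2N+28)^{2N}\ge2^{M^n}.$$
For $r_0$ large enough, this implies $N\ge M^{n/2}$. Therefore
$$\log N\ge\frac n8\log(2k/r^2)=\Omega\big(r\log(2k/r^2)\big).$$

If $r\le r_0$, take two terminals joined by $k$ parallel edges. The uniform metric on two labels shows that every sparsifier has at least $k$ edges. This suffices, since $r\log(2k/r^2)\le r_0\log k$. ∎

## 5. Proof of Theorem 3

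**Part 1.** Merge terminals with equal labels and truncate all distances at $q+1$. Truncation preserves both the triangle inequality and the answer. A labelling of cost at most $q$ has at most $q$ crossing edges. Apply Theorem 1 with $k=q$ and $s=|D|$, and delete isolated nonterminals. The result has the stated size.

For the other two parts we use the argument of Fortnow and Santhanam [5]. Encode graphs with at most $m$ edges and no isolated vertices by $O(m\log m)$ bits.

**Lemma 12.** Suppose a circuit of size $T$ maps $t$-tuples of such graphs to strings of fewer than $t$ bits, and its output determines whether some entry is 3-colourable. Then non-3-colourability of such graphs has a nondeterministic circuit of size polynomial in $T$, $t$ and $m$.

*Proof.* Let $\mathcal A$ be a nonempty set of non-3-colourable graphs. There are fewer than $2^t$ possible outputs, so some output is attained by at least $(|\mathcal A|/2)^t$ tuples in $\mathcal A^t$. At least half of the graphs in $\mathcal A$ occur in these tuples. Record the output, remove those graphs, and repeat.

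Starting with all non-3-colourable graphs, we record $O(m\log m)$ outputs. A graph is non-3-colourable exactly when it occurs in a tuple whose output is recorded. The nondeterministic circuit guesses such a tuple and checks it. ∎

We apply Lemma 12 with $t=M^n$ to the construction in part 1 of Proposition 8, followed by the assumed compression. The size $T$ is then polynomial in $t$ and $m$.

**Part 2.** Fix $n=3d+1$. This fixes the metric $\mu$, which has $O(d)$ labels. Take $M=m$, so that $q=O(m^3)$ and $t=m^{3d+1}$. A compression to $O(q^d)$ bits outputs fewer than $t$ bits for large $m$. By Lemma 12, non-3-colourability is in $\mathrm{NP/poly}$. Hence $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

**Part 3.** Fix $\beta\in(0,1)$, and take $M=2$ and $n=\lceil\beta m\rceil$. Then $q=O(m^2)$. The number of labels and all distances are at most $s_n=O(\sqrt q)$. A compression to $2^{o(\sqrt q)}$ bits outputs $2^{o(m)}$ bits, which is fewer than $t=2^n$ for large $m$. Lemma 12 gives nondeterministic circuits of size $2^{O(\beta m)}m^{O(1)}$, where the constant in the exponent of 2 does not depend on $\beta$. Since $\beta$ is arbitrary, the claim follows. ∎
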